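# On the phase transition of 2-means clustering for multi-population data in ultrahigh dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the dimension $p$ is much larger than the sample size $n$, the renormalized sample covariance matrix of multi-population data has a distant spike exactly when a separation parameter $\alpha$ exceeds one. This paper determines when 2-means clustering finds the populations in this regime. For any fixed number of populations, arbitrary proportions, a general covariance matrix and sub-Gaussian noise, the optimal 2-means partition is asymptotically independent of the true labels if $\alpha\le1$ and correlated with them if $\alpha>1$. Just above the threshold the correlation is asymptotic to a universal constant times $(\alpha-1)^{3/4}$, whereas the leading eigenvector achieves order $(\alpha-1)^{1/2}$. The proof establishes the $h^{10/3}$ law predicted for the Sherrington–Kirkpatrick ground state in a weak field $h$, which also gives the conjectured threshold of maximum likelihood in $\mathbb Z_2$ synchronization. As an application, we obtain a label-free lower bound on clustering accuracy that is valid for partitions fitted to the data.

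## 1. Introduction

Suppose that $n$ independent observations in $\mathbb R^p$ come from $\tau$ populations with a common covariance matrix,
$$
\mathbf x_{ij}=\boldsymbol\mu_i+\boldsymbol\Sigma_0^{1/2}\mathbf z_{ij},\qquad i=1,\dots,\tau,\quad j=1,\dots,n_i,
$$
and that the labels $i$ are not observed. Let $\mathbf X$ be the $p\times n$ data matrix, and put $\boldsymbol\Phi=\mathbf I_n-\mathbf 1\mathbf 1^\top/n$, $a_p=\operatorname{tr}\boldsymbol\Sigma_0/p$ and $b_p=\operatorname{tr}\boldsymbol\Sigma_0^2/p$. When $c_n=p/n\to\infty$, the natural objects are
$$
\mathbf A_n=\frac{\boldsymbol\Phi\mathbf X^\top\mathbf X\boldsymbol\Phi-pa_p\boldsymbol\Phi}{\sqrt{npb_p}},\qquad 
\boldsymbol\Sigma_{\boldsymbol\mu}=\sum_{i<j}\frac{n_in_j}{n^2}(\boldsymbol\mu_i-\boldsymbol\mu_j)(\boldsymbol\mu_i-\boldsymbol\mu_j)^\top,\qquad \alpha_n=\frac{\lambda_{\max}(\boldsymbol\Sigma_{\boldsymbol\mu})}{\sqrt{c_nb_p}}.
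$$
Li, Li and Zhu [15] proved that $\lambda_{\max}(\mathbf A_n)$ tends to $2$ if $\alpha=\lim\alpha_n\le1$, and to $\alpha+1/\alpha$ otherwise. They used this transition to count the populations and to assess a clustering without knowing the labels.

In practice the populations are usually sought by $k$-means, and it is natural to ask where the transition of that method lies. For almost exact recovery, sharp conditions are known [20]. For recovery better than chance, the guarantees for $k$-means and its relaxations hold up to constants [8, 9], or are first moment bounds [3]. Exact thresholds are available for the Bayes rule [14, 18] and, in the spiked Wigner model, for semidefinite relaxations [17].

The $k$-means optimum itself is harder, because at this signal strength it is the ground state of a spin glass. The simplest instance is maximum likelihood in $\mathbb Z_2$ synchronization. Its threshold was predicted to equal the spectral one by Javanmard, Montanari and Ricci-Tersenghi [13], in line with an argument of Toulouse [29]. A variational formula for the corresponding free energy is known [5]. To our knowledge, the threshold has not been located rigorously.

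This paper answers the question for two clusters and any number of populations. Firstly, we show that the threshold of 2-means is exactly $\alpha=1$. The cluster sizes are left free, and the threshold does not depend on $\tau$, the proportions, $\boldsymbol\Sigma_0$ or the noise distribution. Secondly, we find the behaviour at the transition: the correlation with the true labels has critical exponent $3/4$, with an explicit constant. Near the threshold, the exact minimizer of the 2-means criterion is therefore much less accurate than the signs of the leading eigenvector. Thirdly, we prove an inequality that holds for all partitions at once. It gives a certificate of accuracy for the output of any algorithm.

On the technical side, the main step is the expansion
$$
\mathcal E(h)=\mathcal E(0)+h^2/2-Kh^{10/3}+o(h^{10/3})
$$
of the ground state energy of the Sherrington–Kirkpatrick (SK) model in a weak field. The exponent was predicted by Parisi [24] and by Parisi and Toulouse [25]. We start from the recent theorem, in the preprint [21], that the zero-field order parameter has full support. This is the only unrefereed input to the main theorems. We truncate that order parameter for the upper bound and construct a martingale for the matching lower bound. The use of martingales as dual variables comes from [1, 7, 19]. A separate inequality excludes clusters of unequal size, and an interpolation transfers the results to $\mathbf A_n$.

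Section 2 states the main results, Section 3 gives the applications, and Section 4 contains the proofs.

## 2. Main results

### 2.1. Preliminary

A partition into two clusters is a nonconstant vector $\sigma\in\{\pm1\}^n$. Put
$$
m=m(\sigma)=\frac1n\sum_i\sigma_i,\qquad \rho=\sqrt{1-m^2},\qquad \mathbf v_\sigma=\frac{\sigma-m\mathbf 1}{\rho\sqrt n}.
$$
The between-cluster sum of squares equals $\|\mathbf X\mathbf v_\sigma\|^2$, so 2-means maximizes
$$
Q(\sigma)=\mathbf v_\sigma^\top\mathbf A_n\mathbf v_\sigma .
$$
We write $\hat\sigma$ for any partition with $Q(\hat\sigma)\ge\max Q-o_p(1)$.

Let $\boldsymbol\Pi$ be the orthogonal projection onto the vectors that are constant on each population, and set $R(\sigma)=\|\boldsymbol\Pi\mathbf v_\sigma\|\in[0,1]$. Then $nR^2$ is Pearson's chi-square statistic of the $2\times\tau$ confusion table. For $\tau=2$, $R$ is the absolute correlation between the estimated and true labels.

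Next, let $\mathcal U$ be the set of nondecreasing, right-continuous, integrable functions $\gamma:[0,1)\to[0,\infty)$. Primes denote derivatives in $x$. Let $\psi_\gamma$ solve
$$
\partial_t\psi+\tfrac12\big(\psi''+\gamma(t)\psi'^2\big)=0,\qquad\psi(1,x)=|x|.
$$
For a bounded random variable $\eta$, define
$$
\mathcal P(\gamma,\eta)=\mathbb E\psi_\gamma(0,\eta)-\frac12\int_0^1t\gamma(t)\,dt,\qquad \mathcal E(\eta)=\inf_{\gamma\in\mathcal U}\mathcal P(\gamma,\eta).
$$
Let $\mathbf W$ be an $n\times n$ GOE matrix, with $W_{ij}\sim N(0,(1+\delta_{ij})/n)$. We use two known results.

**Lemma 2.1** (Parisi formula [2, 28]). *If the numbers $\eta_1,\dots,\eta_n$ are uniformly bounded and their empirical law converges to the law of $\eta$, then*
$$
\frac1n\max_{\sigma\in\{\pm1\}^n}\Big\{\tfrac12\sigma^\top\mathbf W\sigma+\sum_i\eta_i\sigma_i\Big\}\xrightarrow{p}\mathcal E(\eta).
$$

This is the formula for i.i.d. fields [28, Chapter 14], written in the zero-temperature form of [2]. Passing from inverse temperature $\beta$ to zero temperature changes both sides by $O(1/\beta)$, with $\gamma$ restricted to $\gamma\le\beta$. Deterministic fields are covered because the maximum is Lipschitz in the fields and its law is invariant under their permutations.

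**Lemma 2.2** ([2] and [21]). *The infimum defining $P_*=\mathcal E(0)$ is attained at some $\gamma_*\in\mathcal U$, and the measure $d\gamma_*$ has full support in $[0,1)$.*

Numerically $P_*\approx0.7632$; the proofs do not use this value. Write $\psi=\psi_{\gamma_*}$ and define the universal constants
$$
\kappa=-\partial_x^4\psi(0,0),\qquad K=\tfrac3{40}(3\kappa)^{2/3}.
$$
Lemma 4.3 below shows that $\kappa>0$.

### 2.2. Phase transition of 2-means

**Assumption 1.** The entries of the vectors $\mathbf z_{ij}$ are i.i.d., with a fixed sub-Gaussian law of mean zero and variance one.

**Assumption 2.** The number $\tau\ge1$ is fixed, $n_i/n\to k_i>0$, and $c_n\to\infty$.

**Assumption 3.** The norm $\|\boldsymbol\Sigma_0\|$ is bounded, and $b_p$ is bounded away from zero.

**Assumption 4.** $\alpha_n\to\alpha\in[0,\infty)$.

We abbreviate "with probability tending to one" to w.h.p.

**Theorem 2.1** (Phase transition). *Suppose that Assumptions 1–4 hold.*

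*(i) If $\alpha\le1$, then $R(\hat\sigma)\xrightarrow{p}0$, $m(\hat\sigma)\xrightarrow{p}0$ and $Q(\hat\sigma)\xrightarrow{p}2P_*$.*

*(ii) If $\alpha>1$, there is $\delta>0$ such that w.h.p. $R(\hat\sigma)>\delta$ and $Q(\hat\sigma)>2P_*+\delta$.*

**Theorem 2.2** (Critical exponent). *Suppose that Assumptions 1–4 hold. For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$, the $k_i$ and the constants in Assumptions 1 and 3, with the following property. If $1<\alpha<1+\delta$, then w.h.p. $|m(\hat\sigma)|<\varepsilon$ and*
$$
\left|\frac{R(\hat\sigma)}{(\alpha-1)^{3/4}}-\sqrt{\frac8{3\kappa}}\right|<\varepsilon,\qquad
\left|\frac{Q(\hat\sigma)-2P_*}{(\alpha-1)^{5/2}}-\frac{16}{15\kappa}\right|<\varepsilon .
$$

**Theorem 2.3** (Uniform bound). *Under Assumptions 1–4,*
$$
\max_\sigma\big\{Q(\sigma)-(\alpha-1)R(\sigma)^2\big\}\le2P_*+o_p(1).
$$

**Remark 2.1.** For two equal isotropic Gaussian populations, $\alpha=1$ is also the information-theoretic threshold [18], so 2-means has the optimal threshold. With many populations, exhaustive search can succeed below the spectral threshold [3, 18]. Part (i) is therefore not an information-theoretic statement in general.

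**Remark 2.2.** The theorems concern global optima and near-optima with two clusters. They do not cover three or more clusters, local optima of Lloyd's iteration, or a finite limit of $p/n$.

### 2.3. The SK ground state in a weak field

**Theorem 2.4.** *Fix $L\ge1$ and write $s^2=\mathbb E\eta^2$. As $s\to0$, uniformly over $\eta$ with $|\eta|\le Ls$,*
$$
\mathcal E(\eta)=P_*+\tfrac12s^2-Ks^{10/3}+o(s^{10/3}).
$$

**Corollary 2.1** ($\mathbb Z_2$ synchronization). *Let $\mathbf y\in\{\pm1\}^n$ and $\mathbf Y=\alpha\mathbf y\mathbf y^\top/n+\mathbf W$, and let $\hat\sigma$ maximize $\sigma^\top\mathbf Y\sigma$ over $\{\pm1\}^n$. The assertions of Theorems 2.1 and 2.2 on $R$ and $Q$ hold with $R(\sigma)=|\sigma^\top\mathbf y|/n$ and $Q(\sigma)=\sigma^\top\mathbf Y\sigma/n$.*

## 3. Applications

In this section we add the assumptions of [15] to Assumptions 1–4. The spectral distribution of $\mathbf A_n$ then converges to the semicircle law, and $\lambda_{\max}(\mathbf A_n)\to\alpha+1/\alpha$ when $\alpha>1$.

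Let $\hat{\mathbf A}_n$ be the version of $\mathbf A_n$ in [15] with $a_p$ and $b_p$ estimated from the data. Put $\hat Q(\sigma)=\mathbf v_\sigma^\top\hat{\mathbf A}_n\mathbf v_\sigma$. When $\hat\lambda=\lambda_{\max}(\hat{\mathbf A}_n)\ge2$, put $\hat\alpha=(\hat\lambda+\sqrt{\hat\lambda^2-4})/2$.

### 3.1. Testing for subgroups

The SigClust procedure [16] tests for a single population through the optimal 2-means criterion. We obtain the null limit of this criterion and its exact separation boundary.

**Corollary 3.1.** *Fix $d>0$ and reject the hypothesis $\tau=1$ when $\max\hat Q>2P_*+d$. The size of this test tends to zero. If $\alpha\le1$, its power tends to zero for every $d$. If $\alpha>1$, its power tends to one for all small $d$.*

### 3.2. Assessment of clustering results

For $\tau=2$, the criterion proposed in [15] is $T=\hat Q(\sigma)/\hat\alpha$, and its target $T_0$ is $R(\sigma)^2$. It is consistent for labels chosen independently of the noise. Theorem 2.2 shows that it can fail for fitted labels: for $\sigma=\hat\sigma$ and $\alpha$ slightly above one, $T$ is close to $2P_*\approx1.53$ while $T_0$ is close to zero. The following bound accounts for this overfitting and holds for any $\tau$.

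**Corollary 3.2.** *If $\alpha>1$, then simultaneously for all partitions $\sigma$,*
$$
R(\sigma)^2\ge\frac{\hat Q(\sigma)-2P_*}{\hat\alpha-1}-o_p(1).
$$

By Theorem 2.1, the constant $2P_*$ cannot be lowered uniformly in $\alpha>1$. The same theorem shows that the bound is nontrivial for $\hat\sigma$ at every $\alpha>1$.

### 3.3. Comparison with the leading eigenvector

**Corollary 3.3.** *Consider two Gaussian populations of equal size, and let $n\to\infty$ and then $\alpha\downarrow1$. Up to exchanging the two labels, the proportion of correctly labelled observations is*
$$
\tfrac12+(1+o(1))\sqrt{2/(3\kappa)}\,(\alpha-1)^{3/4}
$$
*for 2-means, and*
$$
\tfrac12+(1+o(1))\,\pi^{-1/2}(\alpha-1)^{1/2}
$$
*for the signs of the leading eigenvector of $\mathbf A_n$.*

## 4. Proofs

Throughout, $C$ and $c$ are positive constants that may change from line to line. Let $\mathbf Z=(z_{ai})$ be the $p\times n$ noise matrix, and put
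$$
\mathbf N=\frac{\mathbf Z^\top\boldsymbol\Sigma_0\mathbf Z-pa_p\mathbf I}{\sqrt{npb_p}},\qquad G(\sigma)=\tfrac12\mathbf v_\sigma^\top\mathbf N\mathbf v_\sigma+\tfrac12R(\sigma)^2 .
$$
For a unit vector $\mathbf v$, the entries of $\mathbf Z\mathbf v$ are independent and uniformly sub-Gaussian. The Hanson–Wright inequality [26] therefore gives
$$
\mathbb P(|\mathbf v^\top\mathbf N\mathbf v|>t)\le2e^{-cn\min(t,t^2)}. \tag{4.1}
$$
A net argument, applied also with $\boldsymbol\Sigma_0^2$ in place of $\boldsymbol\Sigma_0$, yields
$$
\mathbb E\|\mathbf N\|\le C,\qquad \mathbb E\|\mathbf Z^\top\boldsymbol\Sigma_0^2\mathbf Z-pb_p\mathbf I\|\le C\sqrt{np}. \tag{4.2}
$$

### 4.1. Proofs of Theorems 2.1–2.3

Let $\mathbf M=\mathbb E\mathbf X$ and $\mathbf S=\boldsymbol\Phi\mathbf M^\top\mathbf M\boldsymbol\Phi/\sqrt{npb_p}$. Then $\mathbf S=\boldsymbol\Pi\mathbf S\boldsymbol\Pi\succeq0$ and $\mathbf S\mathbf 1=0$. Since $\mathbf M\boldsymbol\Phi\mathbf M^\top=n\boldsymbol\Sigma_{\boldsymbol\mu}$, we also have $\|\mathbf S\|=\alpha_n$.

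**Lemma 4.1.** $\|\mathbf A_n-\boldsymbol\Phi\mathbf N\boldsymbol\Phi-\mathbf S\|=o_p(1)$.

*Proof.* The difference is the symmetrization of $2\boldsymbol\Phi\mathbf M^\top\boldsymbol\Sigma_0^{1/2}\mathbf Z\boldsymbol\Phi/\sqrt{npb_p}$. The matrix $\mathbf M\boldsymbol\Phi$ has rank less than $\tau$ and norm $O((np)^{1/4})$. Each of its left singular vectors $\mathbf a$ satisfies $\mathbb E\|\mathbf Z^\top\boldsymbol\Sigma_0^{1/2}\mathbf a\|^2\le Cn$. Hence the difference is $O_p(c_n^{-1/4})$. ∎

The next lemma is proved in Sections 4.2–4.5. Its constants do not depend on the means.

**Lemma 4.2.** *Suppose that Assumptions 1–3 hold.*

*(a) For every $\theta>0$ there is $\delta>0$ such that w.h.p. $G(\sigma)\le P_*-\delta$ for all $\sigma$ with $|m|+R\ge\theta$.*

*(b) For every $\varepsilon>0$ and all sufficiently small $\theta$,*
$$
\max_{|m|+R\le\theta}\{G(\sigma)+(1-\varepsilon)KR^{10/3}\}\le P_*+o_p(1).
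$$

*(c) Let $\mathbf u=\boldsymbol\Pi\mathbf u$ be a deterministic unit vector orthogonal to $\mathbf 1$. For every $\varepsilon>0$ and all sufficiently small $h\ge0$,*
$$
\max_\sigma\{\tfrac12\mathbf v_\sigma^\top\mathbf N\mathbf v_\sigma+h\mathbf u^\top\mathbf v_\sigma\}\ge P_*+\tfrac12h^2-(1+\varepsilon)Kh^{10/3}-o_p(1).
$$
*For $h=0$ no vector $\mathbf u$ is needed.*

By Lemma 4.1, uniformly in $\sigma$,
$$
\tfrac12Q(\sigma)\le G(\sigma)+\tfrac12(\alpha-1)R(\sigma)^2+o_p(1). \tag{4.3}
$$
Together with (a) and (b), this proves Theorem 2.3.

Part (c) with $h=0$ gives $\max Q\ge2P_*-o_p(1)$. If $\alpha\le1$, then (4.3) and (a) force $|m(\hat\sigma)|+R(\hat\sigma)\to0$, and Theorem 2.3 gives $Q(\hat\sigma)\to2P_*$. This is Theorem 2.1(i).

Now let $\Delta=\alpha-1>0$, and let $\mathbf u$ be a leading eigenvector of $\mathbf S$. Since $\alpha x^2/2\ge hx-h^2/(2\alpha)$ for all $x$, part (c) gives
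$$
\tfrac12Q(\hat\sigma)\ge P_*+\frac{\Delta h^2}{2\alpha}-(1+\varepsilon)Kh^{10/3}-o_p(1). \tag{4.4}
$$
The deterministic part exceeds $P_*$ for small $h>0$. Theorem 2.3 then bounds $R(\hat\sigma)$ from below, which proves Theorem 2.1(ii).

For Theorem 2.2, note that $r^2/2-Kr^{10/3}$ has the unique maximizer $r_*=\sqrt{8/(3\kappa)}$ on $[0,\infty)$, with maximum $r_*^2/5$. Fix a small $\varepsilon$ and a small $\theta$ as in (b). If $\Delta$ is smaller than the constant $\delta$ in (a), then (4.3) shows that w.h.p. $|m(\hat\sigma)|+R(\hat\sigma)<\theta$.

Write $R(\hat\sigma)=r\Delta^{3/4}$ and take $h=r_*\Delta^{3/4}$ in (4.4). With (4.3) and (b) we obtain
$$
\frac{r_*^2}{2\alpha}-(1+\varepsilon)Kr_*^{10/3}-o_p(1)\le\frac{Q(\hat\sigma)-2P_*}{2\Delta^{5/2}}\le\frac{r^2}2-(1-\varepsilon)Kr^{10/3}+o_p(1).
$$
For small $\varepsilon$ and $\Delta$, this places $r$ near $r_*$ and the middle term near $r_*^2/5=8/(15\kappa)$. ∎

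### 4.2. The zero-field solution

We recall standard properties of the Parisi equation [1, 2, 6, 12]. The function $\psi_\gamma(t,\cdot)$ is even, convex and 1-Lipschitz. Its $x$-derivatives of all positive orders are bounded on $[0,T]\times\mathbb R$ for each $T<1$. On $[0,1/4]$ these bounds depend only on $\gamma(1/2)$, by interior estimates for the equation of $\psi_\gamma'$, whose drift is at most $\gamma(1/2)$ up to time $1/2$.

For a Brownian motion $B$,
$$
\psi_\gamma(0,x)=\max_{a}\mathbb E\Big[\Big|x+\int_0^1\gamma a_t\,dt+B_1\Big|-\frac12\int_0^1\gamma a_t^2\,dt\Big], \tag{4.5}
$$
where $a$ ranges over progressively measurable processes with $|a|\le1$. In particular, $\psi_\gamma$ is Lipschitz in $\gamma$ for the $L^1$ norm.

Put $\bar\psi_\gamma(x)=\psi_\gamma(0,x)-\frac12\int\gamma$ and $J(\gamma)=\int(1-t)\gamma$. Then $\mathcal P(\gamma,\eta)=\mathbb E\bar\psi_\gamma(\eta)+J(\gamma)/2$. A constant control and the triangle inequality in (4.5) give
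$$
|x|\le\bar\psi_\gamma(x)\le\mathbb E|x+B_1|. \tag{4.6}
$$
Hence $\mathcal P(\gamma,\eta)\ge J(\gamma)/2\ge\gamma(1/2)/16$. For $|\eta|\le C$, the infimum defining $\mathcal E(\eta)$ may therefore be restricted to $\gamma(1/2)\le C'$. Taking $\gamma=0$ shows that $P_*\le\sqrt{2/\pi}<4/5$.

Finally, let $\eta$ be independent of $B$, and let $M$ be a martingale in the filtration of $(\eta,B)$ with $|M|\le1$. Taking $a=M$ in (4.5) and using $|y|\ge M_1y$, we obtain
$$
\mathcal P(\gamma,\eta)\ge\mathbb E[M_1(\eta+B_1)]+\frac12\int_0^1\gamma(t)(\mathbb EM_t^2-t)\,dt. \tag{4.7}
$$

Now let $dX_t=\gamma_*\psi'(t,X_t)\,dt+dB_t$ with $X_0=0$, and put $M_t=\psi'(t,X_t)$. This is a martingale with $dM_t=\psi''(t,X_t)\,dB_t$. The optimality condition [6] states that $\mathbb EM_t^2=t$ on the support of $d\gamma_*$. By Lemma 2.2,
$$
\mathbb EM_t^2=t,\qquad\mathbb E\psi''(t,X_t)^2=1\qquad(0\le t<1). \tag{4.8}
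$$
In particular, $\psi''(0,0)=1$.

**Lemma 4.3.**

*(i) We have $\kappa>0$, and $\psi(0,x)<\psi(0,0)+x^2/2$ for $x\ne0$.*

*(ii) We have $J(\gamma_*)=1-P_*$, and for $0\le q<1$,*
$$
\mathbb E[M_1(B_1-B_q)]=\mathbb E[\psi(q,X_q)-X_qM_q]-\frac12\int_q^1t\gamma_*\,dt. \tag{4.9}
$$

*(iii) As $t\to0$, $\gamma_*(t)=\kappa^2t/2+o(t)$. Moreover, there is a centred Gaussian variable $G_t$ with*
$$
\|X_t-G_t\|_2=O(t^{7/2}),\qquad \operatorname{Var}G_t=t+\kappa^2t^3/3+o(t^3).
$$

*Proof.* (i) The odd function $w=-\psi'''$ satisfies
$$
\partial_tw+\tfrac12w''+\gamma_*\psi'w'+3\gamma_*\psi''w=0 .
$$
For $x>0$ and $t<T<1$, the Feynman–Kac formula gives
$$
w(t,x)=\mathbb E_{t,x}\Big[w(T,X_T)\,e^{3\int_t^T\gamma_*\psi''};\ X>0\text{ on }[t,T]\Big]. \tag{4.10}
$$
Replace $\gamma_*$ by $\min(\gamma_*,\beta)$ and $|x|$ by $\beta^{-1}\log\cosh\beta x$. Then (4.10) holds with $T=1$ and shows that $w\ge0$ for $x>0$. Letting $\beta\to\infty$, we find that $\psi'(t,\cdot)$ is concave on $[0,\infty)$; compare [22].

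Since $\psi'(1/4,\cdot)$ increases from $0$ to $1$ on $[0,\infty)$, we have $w(1/4,\cdot)\ge c$ on some interval $[a,b]\subset(0,\infty)$. Consider the event that a path from $x$ stays in $(0,b+1)$ until time $1/4$ and ends in $[a,b]$. For small $x$, its Wiener measure is at least $cx$.

By Itô's formula, the Girsanov exponent of $X$ equals $\int_0^{1/4}\gamma_*(t)\,d\psi(t,x+B_t)$. Integration by parts shows that it is bounded on this event. Thus (4.10) gives $w(0,x)\ge cx$, and so $\kappa>0$. Consequently $\psi''(0,x)<1$ for $x\ne0$, which proves (i).

(ii) Itô's formula and (4.8) give $\mathbb E|X_1|=\mathbb E\psi(q,X_q)+\frac12\int_q^1t\gamma_*$. By convexity $|X_1|=M_1X_1$, so also
$$
\mathbb E|X_1|=\mathbb E[M_qX_q]+\int_q^1t\gamma_*+\mathbb E[M_1(B_1-B_q)].
$$
Comparing the two expressions gives (4.9).

Next, $d\psi''(t,X_t)=-\gamma_*\psi''^2dt+\psi'''dB_t$, so $\mathbb E\psi''(t,X_t)=1-\int_0^t\gamma_*$. Taking $q=0$ in (4.9),
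$$
P_*=\mathbb E[M_1B_1]=\int_0^1\mathbb E\psi''(t,X_t)\,dt=1-J(\gamma_*).
$$

(iii) Differentiating the second identity in (4.8) gives $2\gamma_*(t)\,\mathbb E\psi''^3=\mathbb E\psi'''^2$ for almost every $t$, with the derivatives evaluated at $(t,X_t)$. We have $\psi'''(t,x)=-\kappa x+O(t|x|+|x|^3)$ and $|X_t-B_t|\le Ct$. The asymptotics of $\gamma_*$ follow for almost every $t$, and then for every $t$ by monotonicity.

Since $|\psi''(t,x)-1|\le C(t+x^2)$, we have $\|M_t-B_t\|_2=O(t^{3/2})$. Take $G_t=B_t+\int_0^t\gamma_*(r)B_r\,dr$. Then $X_t-G_t=\int_0^t\gamma_*(r)(M_r-B_r)\,dr$, and $\operatorname{Var}G_t=t+2\int_0^tr\gamma_*(r)\,dr+O(t^5)$. Both remaining claims follow. ∎

### 4.3. Proof of Theorem 2.4

Since $\psi_\gamma$ is even, we may assume that $\eta$ is symmetric. Take $\eta$ independent of $B$, and put $q_*=(3s^2/\kappa^2)^{1/3}$.

**Step 1: the upper bound.** Let $\gamma_q=\gamma_*\mathbf 1_{[q,1)}$ and
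$$
U(q)=\mathcal P(\gamma_q,\eta)=\mathbb E\psi(q,\eta+B_q)-\frac12\int_q^1t\gamma_* .
$$
Then $U(0)=P_*+s^2/2+O(s^4)$. With $g_t=\psi'(t,\cdot)^2$, the Parisi equation gives
$$
\frac{dU}{dt}=-\tfrac12\gamma_*(t)\big(\mathbb Eg_t(\eta+B_t)-t\big).
$$
The second derivative of $g_t$ is bounded and tends to $2$ as $(t,x)\to0$. Hence, uniformly in $t\le q_*$,
$$
\mathbb Eg_t(\eta+B_t)=\mathbb Eg_t(B_t)+s^2+o(s^2).
$$
Likewise, (4.8) and Lemma 4.3(iii) give
$$
t=\mathbb Eg_t(G_t)+O(t^{7/2})=\mathbb Eg_t(B_t)+\kappa^2t^3/3+o(t^3).
$$
Subtract these two relations, multiply by $-\gamma_*(t)/2$ and integrate. For $0<\lambda\le1$ this yields
$$
U(\lambda q_*)=P_*+\tfrac12s^2-\tfrac14\kappa^2s^2q_*^2\Big(\frac{\lambda^2}2-\frac{\lambda^5}5\Big)+o(s^{10/3}). \tag{4.11}
$$
At $\lambda=1$ the third term is $-Ks^{10/3}$. This proves the upper bound.

**Step 2: a coupling.** Fix $\lambda\in[1/2,1)$ and put $q=\lambda q_*$, so that $s^2\asymp q^3$. Let $Y=\eta+B_q$, whose variance is $v=q+s^2$.

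For the Hermite polynomials $H_k$ and a standard normal $\zeta$ independent of $\eta$,
$$
\mathbb EH_k(Y/\sqrt v)=v^{-k/2}\,\mathbb E(\eta+\mathrm is\zeta)^k.
$$
This vanishes for $k=1,2$ and is at most $(Cs\sqrt{k/v})^k$ in modulus. The density of $Y$ with respect to $N(0,v)$ is bounded, so Parseval's identity bounds the $\chi^2$ divergence by
$$
\sum_{k\ge3}(Cs^2/v)^k=O(q^6).
$$
Talagrand's transportation inequality [27] then gives $W_2(Y,N(0,v))=O(q^{7/2})$, where $W_2$ is the quadratic Wasserstein distance.

Define $\ell>0$ by $\ell^2v=\operatorname{Var}G_q$. By Lemma 4.3(iii),
$$
1-\ell=(1+o(1))\frac{(1-\lambda^3)s^2}{2q}\asymp q^2 .
$$
Let $\tilde X_q$ be the increasing function of $Y$ that has the law of $X_q$. The monotone coupling is optimal, so the triangle inequality for $W_2$ gives
$$
d:=\|\tilde X_q-\ell Y\|_2=O(q^{7/2}).
$$

**Step 3: a martingale.** For $t\ge q$, let $\tilde X_t$ solve the equation of $X$ started from $\tilde X_q$, and put $\tilde M_t=\psi'(t,\tilde X_t)$. For $t<q$, let $\tilde M_t$ be the conditional expectation of $\tilde M_q$ given $\eta$ and $(B_r)_{r\le t}$. Then $\mathbb E\tilde M_t^2=t$ for $t\ge q$.

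For $t<q$, compare $\tilde M_q$ with $\psi'(q,\ell Y)$ and apply the Gaussian Poincaré inequality to $B_q-B_t$. This gives
$$
\|\tilde M_q-\tilde M_t\|_2\le\sqrt{q-t}\;\ell\,\|\psi''(q,\ell Y)\|_2+Cd .
$$
By (4.8), $\|\psi''(q,\ell Y)\|_2\le1+Cd$. With $\theta=(1-\ell)/2$, the right side is thus at most $(1-\theta)\sqrt{q-t}+Cd$ for small $s$. Using $(a+b)^2\le a^2/(1-\theta)+b^2/\theta$, we obtain
$$
\mathbb E\tilde M_t^2=q-\|\tilde M_q-\tilde M_t\|_2^2\ge t-Cd^2/\theta=t-O(q^5).
$$

**Step 4: the lower bound.** Apply (4.7) to $\tilde M$. For every $\gamma$ with $\gamma(1/2)\le C'$, the integral in (4.7) is at least $-O(q^6)$. By (4.9) and the boundedness of $\psi''$,
$$
\begin{aligned}
\mathcal E(\eta)&\ge\mathbb E\big[\psi(q,\tilde X_q)+\psi'(q,\tilde X_q)(Y-\tilde X_q)\big]-\frac12\int_q^1t\gamma_*-O(q^6)\\
&\ge U(q)-C\|Y-\tilde X_q\|_2^2-O(q^6).
\end{aligned}
$$
Finally,
$$
\|Y-\tilde X_q\|_2^2\le2(1-\ell)^2v+2d^2\le C(1-\lambda)^2s^{10/3}+o(s^{10/3}),
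$$
with $C$ independent of $\lambda$. Use (4.11), and let $s\to0$ and then $\lambda\uparrow1$. ∎

### 4.4. Clusters of unequal size

For $|m|<1$ and a bounded centred random variable $\eta$, define
$$
\mathcal T(m,\eta)=\inf_{\gamma\in\mathcal U,\,y\in\mathbb R}\Big\{\frac{\mathbb E\bar\psi_\gamma(\eta+y)-my}{\rho}+\frac\rho2J(\gamma)\Big\}.
$$

**Lemma 4.4.** *Let $\mathbf h\perp\mathbf 1$, and let $\eta$ have the empirical law of the entries of $\sqrt n\,\mathbf h$. Then*
$$
\mathbb E\max_{m(\sigma)=m}\{\tfrac12\mathbf v_\sigma^\top\mathbf W\mathbf v_\sigma+\mathbf h^\top\mathbf v_\sigma\}\le\mathcal T(m,\eta).
$$

*Proof.* This is Guerra's bound [10] at fixed magnetization; see [11] for a related formula. Put $\xi=\sigma-m\mathbf 1$ and $\eta_i=\sqrt nh_i$. The expression in braces, multiplied by $n\rho^2$, is $\frac12\xi^\top\mathbf W\xi+\rho\sum_i\eta_i\xi_i$. By continuity we may take $\gamma$ to be a positive step function. Put $\tilde\gamma(t)=\gamma(t/\rho^2)/\rho$ on $[0,\rho^2)$.

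For large $\beta$, take a Ruelle cascade with parameters $\tilde\gamma/\beta$ and overlaps $q_{ab}\in[0,\rho^2]$, where $q_{aa}=\rho^2$. Let $\mathbf z(a)\in\mathbb R^n$ and $g(a)$ be independent centred Gaussian processes on its leaves, with covariances $q_{ab}\mathbf I$ and $nq_{ab}^2/2$.

The covariance of $\frac12\xi^\top\mathbf W\xi+g(a)$ exceeds that of $\mathbf z(a)^\top\xi$ by $\frac n2(\xi^\top\xi'/n-q_{ab})^2$. This is nonnegative and vanishes on the diagonal. Gaussian comparison and the cascade recursion [23, Chapters 2–3], followed by $\beta\to\infty$, give
$$
\mathbb E\max_\xi\Big\{\tfrac12\xi^\top\mathbf W\xi+\rho\sum_i\eta_i\xi_i\Big\}\le\Psi(0,\mathbf 0)-\frac n2\int_0^{\rho^2}t\tilde\gamma\,dt .
$$
Here $\partial_t\Psi+\frac12(\operatorname{tr}\nabla^2\Psi+\tilde\gamma\|\nabla\Psi\|^2)=0$ on $\mathbb R^n$, and $\Psi(\rho^2,\mathbf z)=\max_\xi\sum_i(z_i+\rho\eta_i)\xi_i$.

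Since $\sum_i\xi_i=0$, the terminal value is at most $\sum_i(|x_i|-mx_i)$, where $x_i=z_i+\rho\eta_i+y'$ and $y'$ is arbitrary. With $I(t)=\int_t^{\rho^2}\tilde\gamma$, the one-dimensional solution with terminal value $|x|-mx$ is
$$
\rho\,\psi_\gamma\big(t/\rho^2,\,(x-mI(t))/\rho\big)-mx+m^2I(t)/2 .
$$
Choose $y'=\rho y+mI(0)$, use $I(0)=\rho\int\gamma$, and divide by $n\rho^2$. ∎

**Lemma 4.5.** *Let $\eta$ be bounded and centred, with $\mathbb E\eta^2=s^2$.*

*(i) We have $\mathcal T(m,\eta)<P_*+s^2/2$ unless $m=s=0$.*

*(ii) Fix $\varepsilon>0$ and $L$. If $|\eta|\le Ls$ and $|m|+s$ is sufficiently small, then*
$$
\mathcal T(m,\eta)\le P_*+s^2/2-(1-\varepsilon)Ks^{10/3}.
$$

*Proof.* (i) For $m=0$, take $\gamma=\gamma_*$ and $y=0$, and use Lemma 4.3(i).

Let $m\ne0$, so that $\rho<1$, and write $\bar\psi=\bar\psi_{\gamma_*}$. By Lemma 4.3(ii), $\bar\psi(0)=(3P_*-1)/2$. Let $x_0\ge0$ maximize $\bar\psi(x)-\rho x^2/2$, and put
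$$
a=\rho x_0=\bar\psi'(x_0)\in[0,1],\qquad e=1-a^2,\qquad\Lambda=\min_x\{\bar\psi(x)-ax\},\qquad D=3P_*-2.
$$
Then $\bar\psi(x)\le\Lambda+a^2/(2\rho)+\rho x^2/2$ for all $x$. Taking $\gamma=\gamma_*$ and $y=m/\rho$ in the definition of $\mathcal T$ gives
$$
2\rho^2\big(\mathcal T-P_*-\tfrac12s^2\big)\le2\rho\Lambda-e-\rho^2D-\rho^2(1-\rho)(1-P_*). \tag{4.12}
$$
We show that the right side is negative. Recall that $1-P_*>1/5$ and $D<2/5$.

*Case 1: $D\le0$ or $e\ge5D^2/4$.* Lemma 4.3(i) gives $2\Lambda\le2\bar\psi(a)-2a^2\le D+e$. The right side of (4.12) is therefore at most
$$
(1-\rho)\{\rho D-\rho^2(1-P_*)-e\}.
$$
This is negative if $D\le0$. If $D>0$, it is negative because $\rho D-\rho^2(1-P_*)<5D^2/4$.

*Case 2: $D>0$ and $e<5D^2/4$.* Put $k=(1-a)/2$, so that $e=4k(1-k)<1/5$. Then $k<1/10$ and $k\le e/3.6$. Let $\zeta$ be standard normal, with upper $k$-quantile $z$. By (4.6) and Hölder's inequality,
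$$
\Lambda\le\inf_x\{\mathbb E|x+\zeta|-ax\}=2\,\mathbb E[\zeta;\zeta>z]\le2(3/2)^{1/4}k^{3/4}\le\big(\tfrac34e^{3/2}\big)^{1/2}.
$$
Hence $2\rho\Lambda\le e+\frac34\rho^2\sqrt e<e+\rho^2D$, and the right side of (4.12) is again negative.

(ii) Take $\gamma=\gamma_{q_*}$ from Section 4.3 and $y=m$. The function $\bar\psi_\gamma$ is even, and its derivatives are bounded uniformly in small $s$. Its second derivative is $1+o(1)$ near zero. Since $\mathbb E\eta=0$, we have $\mathbb E\bar\psi_\gamma'(\eta)=O(s^3)$. Therefore
$$
\mathbb E\bar\psi_\gamma(\eta+m)=\mathbb E\bar\psi_\gamma(\eta)+(\tfrac12+o(1))m^2+O(|m|s^3).
$$
Also $\mathbb E\bar\psi_\gamma(\eta)\to(3P_*-1)/2$ and $J(\gamma)\to1-P_*$. Expanding $\rho^{\pm1}$ in $m^2$ gives
$$
\mathcal T(m,\eta)\le U(q_*)-(1-P_*+o(1))m^2+O(|m|s^3).
$$
Now use (4.11) and $|m|s^3\le sm^2+s^5$. ∎

### 4.5. Universality and the proof of Lemma 4.2

**Lemma 4.6.** *Fix $m_0<1$. Let $\mathcal S_n$ be a nonempty set of partitions with $|m|\le m_0$, and let $c_\sigma$ be deterministic numbers. Then*
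$$
\max_{\mathcal S_n}\{\tfrac12\mathbf v_\sigma^\top\mathbf N\mathbf v_\sigma+c_\sigma\}-\max_{\mathcal S_n}\{\tfrac12\mathbf v_\sigma^\top\mathbf W\mathbf v_\sigma+c_\sigma\}\xrightarrow{p}0 .
$$

*Proof.* We interpolate in the manner of [4]. Write $\mathbf v=\mathbf v_\sigma$, so that $|v_i|\le Cn^{-1/2}$. Put $\mathbf y=\boldsymbol\Sigma_0\mathbf Z\mathbf v$ and $\omega=\frac12\sqrt{n/(pb_p)}$. The two Hamiltonians are
$$
H=\tfrac n2\mathbf v^\top\mathbf N\mathbf v=\omega\Big(\sum_{a,i}z_{ai}v_iy_a-pa_p\Big),\qquad H_0=\tfrac n2\mathbf v^\top\mathbf W\mathbf v .
$$
Note that $\partial H/\partial z_{ai}=2\omega v_iy_a$. For fixed $\beta$, let
$$
F(t)=\mathbb E\log\sum_{\sigma\in\mathcal S_n}\exp\beta\big(\sqrt tH+\sqrt{1-t}H_0+nc_\sigma\big).
$$
Write $\langle\cdot\rangle$ for the Gibbs average, with tildes marking a second replica. Gaussian integration by parts gives
$$
\frac{dF}{dt}=\frac\beta{2\sqrt t}\mathbb E\langle H\rangle-\frac{\beta^2n}4\mathbb E\langle1-(\mathbf v^\top\tilde{\mathbf v})^2\rangle .
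$$

*Main term.* Regard $f=\langle v_iy_a\rangle$ as a function of $z=z_{ai}$. Replace each $\mathbb E[zf]$ in $\mathbb E\langle H\rangle$ by $\mathbb E[df/dz]$. The term $pa_p$ cancels, and by (4.2) what remains is
$$
2\beta\sqrt t\,\omega^2\,\mathbb E\langle\|\mathbf y\|^2-(\mathbf v^\top\tilde{\mathbf v})(\mathbf y^\top\tilde{\mathbf y})\rangle=\frac{\beta\sqrt t\,n}2\mathbb E\langle1-(\mathbf v^\top\tilde{\mathbf v})^2\rangle+O(nc_n^{-1/2}).
$$
The leading part cancels the second term of $dF/dt$.

*Error term.* By Taylor's formula, each replacement costs at most $C\,\mathbb E[(1+|z|^3)\sup_{|w|\le|z|}|f''(w)|]$. If $\langle\cdot\rangle_w$ denotes the average with $z_{ai}=w$, then
$$
|f''(w)|\le Cn^{-3/2}\big(\omega\langle|y_a|\rangle_w+\omega^2\langle|y_a|^3\rangle_w\big).
$$
Let $y_a^0$ be the value of $y_a$ at $z_{ai}=0$, and let $r$ be the norm of row $a$ of $\boldsymbol\Sigma_0\mathbf Z$ at $z_{ai}=0$. Then $|y_a^0|\le r$ and $|y_a-y_a^0|\le C|w|$. The row has independent sub-Gaussian entries, so the event $E=\{r\le C\sqrt n\}$ satisfies $\mathbb E[r^3;E^c]\le C$.

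On $E$, changing $z_{ai}$ from $0$ to $w$ changes $H$ by at most $C(|w|+w^2/n)$. The two Gibbs measures are thus comparable up to a factor $\exp\{C(|w|+w^2/n)\}$. Integrating over the sub-Gaussian variable $z$ bounds the cost by
$$
Cn^{-3/2}(\omega+\omega^2\sqrt n)\big(1+\mathbb E[\langle(y_a^0)^2\rangle_0;E]\big).
$$
The same comparison, on the independent event $|z|\le2$, gives $\mathbb E[\langle(y_a^0)^2\rangle_0;E]\le C(1+\mathbb E\langle y_a^2\rangle)$. By (4.2), $\sum_a\mathbb E\langle y_a^2\rangle\le Cp$. The total error in $\mathbb E\langle H\rangle$ is therefore at most
$$
Cp(\omega^2n^{-1/2}+\omega^3)=O(\sqrt n+nc_n^{-1/2}).
$$
Thus $F(1)-F(0)=o(n)$. At both endpoints, $F/(\beta n)$ is within $\beta^{-1}\log2$ of the expected maximum. Hence the two expected maxima differ by $o(1)$.

*Concentration.* The maximum involving $\mathbf W$ has variance $O(1/n)$ by Gaussian concentration. For the other maximum, $H$ is convex in each $z_{ai}$. The Efron–Stein inequality bounds its variance by
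$$
C\omega^2n^{-3}\,\mathbb E\sum_ay_a^2\sum_i(1+z_{ai}^2),
$$
where $\mathbf y$ is evaluated at the maximizer. For each $a$, the inner sum is at most $Cn$ outside an event of probability $e^{-cn}$. On that event, we bound $|y_a|$ by the norm of row $a$ of $\boldsymbol\Sigma_0\mathbf Z$. The variance is therefore $O(\omega^2p/n^2)=O(1/n)$. ∎

*Proof of Lemma 4.2(a) and (b).* First consider small clusters. Since $\|\mathbf v_\sigma\|_1=\rho\sqrt n$, we have $R^2\le n\rho^2/\min_in_i$. The number of partitions with $|m|>m_0$ has an exponential growth rate that tends to zero as $m_0\uparrow1$. Also $P_*\ge J(\gamma_*)/2=(1-P_*)/2$, so $P_*>0$. By (4.1) and a union bound, we may fix $m_0<1$ so that w.h.p. $G\le P_*/2$ for all these partitions.

For $|m|\le m_0$, Lemma 4.6 allows us to replace $\mathbf N$ by $\mathbf W$. The maximum in Lemma 4.4 is 1-Lipschitz in $\mathbf h$. It exceeds its mean by $\delta$ with probability at most $e^{-cn\delta^2}$. Take a union bound over the values of $m$ and over a finite net. The bound of Lemma 4.4 then holds without the expectation, up to $o_p(1)$, simultaneously for all $m$ and all $\mathbf h=\boldsymbol\Pi\mathbf h\perp\mathbf 1$ with $\|\mathbf h\|\le1$.

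Choose $\mathbf h=\boldsymbol\Pi\mathbf v_\sigma$. The corresponding variable $\eta_\sigma$ is centred, with $\mathbb E\eta_\sigma^2=R^2$ and $|\eta_\sigma|\le LR$, where $L$ depends only on the $k_i$. Uniformly in $\sigma$,
$$
\tfrac12\mathbf v_\sigma^\top\mathbf W\mathbf v_\sigma+\tfrac12R^2\le\mathcal T(m,\eta_\sigma)-\tfrac12R^2+o_p(1).
$$
Lemma 4.5(ii) now gives (b).

The function $\mathcal T$ is an infimum of continuous functions of $m$ and the law of $\eta$, so it is upper semicontinuous. The strict inequality in Lemma 4.5(i) is therefore uniform on the compact set where $|m|\le m_0$, $|\eta|\le L$ and $|m|+s\ge\theta$. This gives (a). ∎

*Proof of Lemma 4.2(c).* By passing to subsequences, we may assume that the empirical law of the entries of $\sqrt n\,\mathbf u$ converges to the law of some $V$. Then $\mathbb EV=0$, $\mathbb EV^2=1$ and $|V|\le L$.

Put $f(y)=\mathcal E(hV+y)$. By Lemma 2.1, $f$ is convex. Locally, it is also an infimum of functions with uniformly bounded second derivatives, since we may restrict to $\gamma(1/2)\le C'$. Hence $f$ is differentiable. By (4.6) it has a minimizer $y_h$.

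We have $|f(y)-\mathcal E(y)|\le h$. Theorem 2.4 and convexity give $\mathcal E(y)>P_*$ for $y\ne0$. Thus $y_h\to0$ as $h\to0$, uniformly in $V$. Apply Theorem 2.4 with $s^2=h^2+y_h^2$. Since $s^2/2-(1+\varepsilon)Ks^{10/3}$ increases near zero,
$$
f(y_h)\ge P_*+\tfrac12h^2-(1+\varepsilon)Kh^{10/3}
$$
for small $h$.

Let $\sigma$ attain the maximum in Lemma 2.1 for the fields $h\sqrt nu_i+y_h$. For each fixed $t$,
$$
t\,m(\sigma)\le f(y_h+t)-f(y_h)+o_p(1).
$$
As $f'(y_h)=0$, it follows that $m(\sigma)\xrightarrow{p}0$. Since $\|\mathbf W\|=O_p(1)$, we conclude that
$$
\tfrac12\mathbf v_\sigma^\top\mathbf W\mathbf v_\sigma+h\mathbf u^\top\mathbf v_\sigma\xrightarrow{p}f(y_h).
$$
Lemma 4.6 with $m_0=1/2$ completes the proof. ∎

### 4.6. Proofs of the corollaries

*Corollary 2.1.* By sign symmetry we may take $\mathbf y=\mathbf 1$. The convergence in Lemma 2.1 is uniform over constant fields in $[0,1]$, so
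$$
\sigma^\top\mathbf W\sigma/(2n)\le\mathcal E(R)-R^2+o_p(1)
$$
uniformly in $\sigma$. Lemma 4.3(i) and Theorem 2.4 then give the three assertions of Lemma 4.2, without reference to $m$. The argument of Section 4.1 applies unchanged. ∎

*Corollaries 3.1 and 3.2.* Put $\mathbf A_n^\circ=\mathbf A_n-\boldsymbol\Phi\operatorname{tr}\mathbf A_n/(n-1)$. The definitions in [15] amount to
$$
\hat{\mathbf A}_n=\frac{n-1}{\sqrt n}\,\frac{\mathbf A_n^\circ}{\|\mathbf A_n^\circ\|_F}.
$$
The semicircle law and $\|\mathbf A_n\|=O_p(1)$ give $\operatorname{tr}\mathbf A_n/n\to0$ and $\|\mathbf A_n\|_F^2/n\to1$. Hence $\|\hat{\mathbf A}_n-\mathbf A_n\|=o_p(1)$, and $\hat\alpha\to\alpha$ when $\alpha>1$. Now apply Theorems 2.1 and 2.3. ∎

*Corollary 3.3.* For two populations of equal size, the accuracy of a partition is $(1+\rho R)/2$. The first formula thus follows from Theorem 2.2.

For the second, write $\mathbf S=\alpha_n\mathbf u\mathbf u^\top$, and let $\hat{\mathbf u}$ be the leading eigenvector of $\mathbf A_n$. Rescale the means and apply [15] and Lemma 4.1. For every $\alpha'>1$,
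$$
\alpha'+1/\alpha'\ge\alpha+1/\alpha+(\alpha'-\alpha)(\hat{\mathbf u}^\top\mathbf u)^2-o_p(1).
$$
Letting $\alpha'\to\alpha$ from both sides shows that $(\hat{\mathbf u}^\top\mathbf u)^2\to1-\alpha^{-2}$.

For Gaussian noise, the law of $\mathbf A_n$ is invariant under rotations that fix $\mathbf 1$ and $\mathbf u$. The remaining component of $\hat{\mathbf u}$ therefore has a uniformly distributed direction. The accuracy of its signs converges to $\mathbb P(\zeta\le\sqrt{\alpha^2-1})$ with $\zeta$ standard normal, which has the stated expansion. ∎
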